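\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Cl}{C^\infty_{\mathrm{loc}}}

\title{On the failure of convergence of policy iteration\\ for nonlinear optimal control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Policy iteration replaces the Hamilton--Jacobi--Bellman equation by a sequence of Lyapunov equations. It is commonly stated that the iterates converge to the value function from every stabilizing initial feedback, provided that the value function is smooth. We show that this statement fails for every smooth nondegenerate problem in dimension at least two with a scalar control that acts at the equilibrium. Linear quadratic problems are included. The initial feedback can be chosen smooth and arbitrarily close to the optimal one in $C^\infty$. Alternatively, the limiting cost can be made arbitrarily large. All iterates are smooth and globally stabilizing, and in the plane the limit is suboptimal on an open set. We also show that local convergence is recovered if the initial error is small in an analytic norm, or if the Lyapunov functions are truncated to polynomials of increasing degree.
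\end{abstract}

\section{Introduction}

Let a control-affine system
\begin{equation}\label{eq:sys}
\left\{\begin{array}{rcll}
\frac{\mathrm d}{\mathrm dt}x(t)&=&f(x(t))+u(t)\,b(x(t)),&\quad t\in(0,\infty),\\
x(0)&=&\xi\in\R^d,
\end{array}\right.
\end{equation}
with a scalar control be given. The value function $v(\xi)$ is the infimum of $\int_0^\infty (g(x(t))+\frac12u(t)^2)\dd t$ over the controls which steer the state to the origin. If $v$ is smooth, it solves the Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{eq:hjb}
f^\top\nabla v+g-\tfrac12(b^\top\nabla v)^2=0,\qquad v(0)=0,
\end{equation}
and $u^*=-b^\top\nabla v$ is the optimal feedback. Policy iteration starts from a stabilizing feedback $u_0$ and alternates between a Lyapunov equation and an update,
\begin{equation}\label{eq:pi}
(f+u_kb)^\top\nabla v_k+g+\tfrac12u_k^2=0,\quad v_k(0)=0,\qquad u_{k+1}=-b^\top\nabla v_k .
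\end{equation}
For a linear quadratic problem and a linear $u_0$, this is Kleinman's iteration for the algebraic Riccati equation, which always converges \cite{Kle68}. In general $v_0\ge v_1\ge\dots\ge v$, so a pointwise limit exists. This article decides whether the limit has to be $v$.

\paragraph{Existing literature and related results.}
For nonlinear systems, the scheme \eqref{eq:pi} goes back at least to \cite{LeaL67,SarL79}. It underlies Galerkin methods \cite{BeaSW97,KalK18}, tensor methods \cite{DolKK21,OstSS19}, neural network methods \cite{AbuL05} and Koopman-based methods \cite{KroSV22} for \eqref{eq:hjb}. Breiten and H\"oveler \cite{BreH23} proved that the Lyapunov function in a single step is generated by an operator with rapidly decaying eigenvalues. They proposed to carry this structure over to optimal control through policy iteration, which is our starting point. Their later article \cite{HovB25} analyzes the optimal closed loop itself.

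Convergence of \eqref{eq:pi} from an arbitrary admissible feedback is usually attributed to \cite{SarL79,BeaSW97}, and it is stated with uniform convergence in \cite{AbuL05}. The customary argument passes to the limit in \eqref{eq:pi}, but monotonicity of $v_k$ gives no control of $\nabla v_k$. Later work therefore adds continuity or compactness hypotheses on the iteration \cite{KunK24,LeeS21}, or studies whether the iterates are well defined \cite{EhrAH25}. Convergence theorems are available for nondegenerate diffusions \cite{KerSS20} and for difference schemes with numerical viscosity \cite{TanTZ25}. To our knowledge, it has remained open whether the exact deterministic iteration converges when the data, the value function and all iterates are smooth.

\paragraph{Contribution.}
We consider any problem which satisfies the standard Assumption~\ref{ass}, with $d\ge2$ and $b(0)\ne0$. Our results are the following.
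\begin{enumerate}[label=(\roman*)]
\item Every $C^\infty$ neighborhood of $u^*$ contains a smooth, globally stabilizing $u_0$ for which $\lim_k v_k\ne v$. For other smooth choices of $u_0$ the gap is arbitrarily large. If $d=2$, the limit is wrong on an open set; see Theorem~\ref{thm:main}. For $d=1$ the iteration always converges.
\item A smooth change of $u_0$ in an arbitrarily small ball around the origin can force all iterates to keep a given suboptimal piece of trajectory; see Theorem~\ref{thm:freeze}.
\item Starting from the linear quadratic regulator does not guarantee convergence either; see Corollary~\ref{cor:lqr}.
\item The iteration converges quadratically if $u_0-u^*$ is small in an analytic norm. For smooth data, local convergence is restored by truncating each $v_k$; see Theorems~\ref{thm:analytic} and~\ref{thm:trunc}.
\end{enumerate}
The mechanism behind (i) is a narrow valley in the graph of $v_k$. Lyapunov equations transport such a valley backward along the closed loop. For the next feedback it acts like a sliding surface \cite{Utk92}, on which the old control is reproduced. The main work is to hide in $u_0$, for each $k$, a perturbation that is small in $C^{\lfloor k/3\rfloor}$ and creates a valley exactly at step $k$.

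Section~\ref{sec:pi} rewrites the iteration in a form that can be run backward. Section~\ref{sec:valley} constructs the delayed valleys, and Section~\ref{sec:main} derives the main results from them. Section~\ref{sec:pos} contains the convergence results, and Section~\ref{sec:end} lists what remains open.

\medskip
\noindent\textbf{Notation.}
For a vector field $G$ we write $\partial_Gh=G^\top\nabla h$, and $\mathrm DG$ is its Jacobian. The ball of radius $r$ around the origin is $B_r$. A \emph{sublevel set} is a set $\{v<r\}$ with $r>0$. Convergence in $\Cl$ is locally uniform convergence of all derivatives. The symbol $O(\eps^\infty)$ stands for a function that is, with each of its derivatives, $O(\eps^n)$ for every $n$. Positive constants $c,C$ may change from line to line and never depend on the large parameter $\lambda$.

\section{The iteration and its backward form}\label{sec:pi}

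We first collect standard properties of \eqref{eq:pi}. We then introduce coordinates in which an iterate can be recovered from its successor.

\subsection{Admissible feedbacks}

\begin{assumption}\label{ass}
The vector fields $f,b$ are smooth and $f(0)=0$. The functions $g,v$ are smooth, vanish at the origin, are positive elsewhere, and have positive definite Hessians at the origin. Moreover, $v$ solves \eqref{eq:hjb} and $v(x)\to\infty$ as $|x|\to\infty$.
\end{assumption}

This assumption is in force throughout. It holds for every stabilizable linear system with a positive definite quadratic cost.

A feedback $u$ is \emph{admissible} if it is smooth, $u(0)=0$, and the origin is globally asymptotically stable for $f+ub$ with a Hurwitz linearization. We put $F=f+u^*b$ and work with the deviation $w=u-u^*$, which we then also call admissible. If $\Phi^t_w$ is the flow of $F+wb$, we define
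\[
E(w)(\xi)=\frac12\int_0^\infty w(\Phi_w^t(\xi))^2\dd t,\qquad \Pi w=-\partial_bE(w).
\]

\begin{lemma}\label{lem:basic}
Let $w$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item $E(w)$ is smooth, $\Pi w$ is admissible and $E(\Pi w)\le E(w)$. The iterates of $u_0=u^*+w$ are $u_k=u^*+\Pi^kw$ and $v_k=v+E(\Pi^kw)$.
\item $E$ and $\Pi$ are continuous in $\Cl$ on the set of admissible functions.
\item If an admissible $\tilde w$ equals $w$ on an open set that is forward invariant for $F+wb$, then $E(\tilde w)=E(w)$ and $\Pi\tilde w=\Pi w$ there. In particular, if $w$ vanishes on a sublevel set, so do all $\Pi^kw$.
\item Let $w$ vanish on a sublevel set $O$, and let $\omega\in C_c^\infty(O)$ satisfy $\omega(0)=0$ and $|\omega\,\partial_bv|\le g/2$. Then $w+\omega$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By the variational equations, $\Phi_w^t$ and each of its derivatives decay exponentially on compact sets, uniformly under small admissible perturbations of $w$. This gives smoothness and (ii). Put $u=u^*+w$, $u^+=u^*+\Pi w$ and $v_u=v+E(w)$. From \eqref{eq:hjb} and
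\begin{equation}\label{eq:lyap}
\partial_{F+wb}E(w)+\tfrac12w^2=0
\end{equation}
we obtain
\[
\partial_{f+ub}v_u=-g-\tfrac12u^2,\qquad \partial_{f+u^+b}v_u=-g-\tfrac12(u^+)^2-\tfrac12(u^+-u)^2 .
\]
Thus $v_u$ is the cost of $u$. It is also a proper strict Lyapunov function for $u^+$, comparable to $|x|^2$ near the origin. Integrating the second identity completes (i). Statement (iii) follows from the definitions. In (iv), the dynamics outside $O$ are unchanged, and in $O$ the derivative of $v$ along the closed loop is at most $-g/2$.
\end{proof}

Our perturbations will be rough near a compact set. The next lemma shows that their effect on $E$ only has to be controlled near that set.

\begin{lemma}\label{lem:local}
Let $w^\lambda$ and $w$ be admissible and vanish on a common sublevel set $O'$. Let $K$ be compact and $R\supset K$ open. If $w^\lambda\to w$ in $\Cl(\R^d\setminus K)$ and $E(w^\lambda)\to E(w)$ in $\Cl(R\setminus K)$, then $E(w^\lambda)\to E(w)$ in $\Cl(\R^d\setminus K)$.
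\end{lemma}

\begin{proof}
For $\xi\notin K$ there is $t\ge0$ such that the trajectory of $F+wb$ from $\xi$ avoids $K$ up to time $t$ and then lies in $(R\setminus K)\cup O'$. Near $\xi$, both terms on the right of
\[
E(w^\lambda)=\frac12\int_0^t(w^\lambda\circ\Phi^s_{w^\lambda})^2\dd s+E(w^\lambda)\circ\Phi^t_{w^\lambda}
\]
converge with all derivatives.
\end{proof}

\subsection{Adapted coordinates and chains}\label{sec:chart}

Let $p\ne0$ and $\nu\in\R^d$ satisfy $\nu^\top F(p)=0$ and $\nu^\top b(p)\ne0$. Choose a piece of hypersurface $\Gamma$ through $p$ which consists of orbits of $F$ and has normal $\nu$ at $p$. Take flow-box coordinates $(\tau,z)\in\R\times\R^{d-2}$ on $\Gamma$ and extend them by the flow of $b$, with flow time $y$. After rescaling $\tau$, we obtain an arbitrarily small chart $\{|\tau|\le2,\ |(z,y)|\le\rho_0\}$, centered at $p$, in which
\begin{equation}\label{eq:chart}
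\Gamma=\{y=0\},\qquad b=\partial_y,\qquad F=\phi\,(\partial_\tau+y\,\alpha\cdot\partial_z+y\,\mu\,\partial_y).
\end{equation}
Here $\phi>0$, $\alpha$ and $\mu$ are smooth. For $d=2$ the variable $z$ is absent. We call $\{z=0,\ y=0\}$ the \emph{axis}. Note that $\tau$ increases along $F+wb$ for every $w$.

The function $v$ decreases strictly along the axis. For small $\rho_0$ it is therefore larger on the face $\{\tau=-2\}$ than on $\{\tau\ge-1\}$. Likewise, there is a sublevel set $O'$ that contains the face $\{\tau=2\}$ and does not meet $\{\tau\le1\}$. For an open interval $I\subset(-1,1)$, $a\in[-1,1)$ and small $\rho$, put
\[
Q(I,\rho)=\{\tau\in I,\ |(z,y)|<\rho\},\qquad
T(a,\rho)=\{a<\tau<2,\ |(z,y)|<\rho e^{\kappa(\tau+2)}\}\cup O'.
\]
Along $F+wb$ we have $\frac{\mathrm d}{\mathrm d\tau}|(z,y)|\le C(|(z,y)|+|w|)$. Hence we can fix $\kappa$ so that
\begin{equation}\label{eq:trap}
T(a,\rho)\text{ is forward invariant for }F+wb\quad\text{if }|w|\le\rho\text{ on }T(a,\rho)\text{ and }w=0\text{ on }O'.
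\end{equation}

\begin{definition}
A \emph{chain of length $N$} consists of smooth functions $w_0,\dots,w_N$ and $e_0,\dots,e_{N-1}$ which vanish on $O'$ and satisfy
\begin{equation}\label{eq:chain}
w_{j+1}=-\partial_be_j,\qquad (w_j-w_{j+1})^2=w_{j+1}^2-2\partial_Fe_j\qquad(0\le j<N).
\end{equation}
\end{definition}

Given the first equation, the second is \eqref{eq:lyap} for the pair $w_j,e_j$. Suppose that a chain on $T(a,\rho)$ satisfies $|w_j|\le\rho$, and that an admissible $w$ equals $w_0$ there. Then \eqref{eq:trap} and induction give
\begin{equation}\label{eq:exact}
\Pi^jw=w_j\quad(j\le N),\qquad E(\Pi^jw)=e_j\quad(j<N)\qquad\text{on }T(a,\rho).
\end{equation}
Chains can be built backward, by an integration in $y$ and a square root. We write $\I h=\int_0^yh(\tau,z,y')\dd y'$ and record that
\begin{equation}\label{eq:FI}
\partial_F\I h=\phi\,\big(\I\partial_\tau h+y\,\alpha\cdot\I\partial_zh+y\,\mu h\big).
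\end{equation}

\section{Resonant chains and delayed valleys}\label{sec:valley}

Throughout this section a chart \eqref{eq:chart} is fixed. We first construct small chains that end in zero. We then nest these chains and pull a thin repelling layer back through them. One derivative is gained at each step at which $w_j$ vanishes on $\Gamma$ and $w_{j+1}$ does not. We call such a step \emph{resonant}.

\subsection{Small chains with one resonant step}

\begin{lemma}\label{lem:block}
Let $N\in\{1,3\}$ and a box $Q(I,\rho)$ be given. Every neighborhood of zero in $C^\infty$ contains some $\omega_0\in C_c^\infty(Q(I,\rho))$ with the following property. There are $a<a'$ in $I$, a number $\rho'>0$ with $2\rho'e^{4\kappa}<\rho$, and a chain of length $N$ on the closure of $T(a,2\rho')$ such that
\begin{enumerate}[label=(\roman*)]
\item $w_0=\omega_0$, $w_N=0$ and $|w_j|\le\rho'/2$ for all $j$;
\item $w_j\ne w_{j+1}$ at all points with $a\le\tau\le a'$, for all $j<N$;
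\item if $N=3$, then $w_0=0$ at all points with $a\le\tau\le a'$ and $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N=1$, let $\sigma\in C_c^\infty(I)$ be positive on $[a,a']$. Take $w_0=\eps\sigma(\tau)\sqrt\phi$ and $e_0=\frac{\eps^2}2\int_\tau^2\sigma^2$ with small $\eps$, and cut off $w_0$ in $(z,y)$.

Let $N=3$. With $W_3=0$ and functions $C_j(\tau,z,\eps)$ to be chosen, put
\[
w_j=\eps^{2^j}W_j,\qquad e_j=\eps^{2^{j+1}}(C_j-\I W_{j+1}).
\]
Then \eqref{eq:chain} becomes
\begin{equation}\label{eq:disc}
(W_j-\eps^{2^j}W_{j+1})^2=\Delta_j:=\eps^{2^{j+1}}W_{j+1}^2+2\partial_F\I W_{j+1}-2\partial_FC_j .
\end{equation}
We take $W_2=\sqrt{\Delta_2}$ and $W_1=\eps^2W_2+\sqrt{\Delta_1}$. The function $\Delta_0$ will be made the square of a smooth function that changes sign close to $\Gamma$. In Steps 1--4, all functions are smooth in $\eps$ near $0$, and all neighborhoods are independent of $\eps$. Fix $p_0=(\tau_0,0,0)$ with $\tau_0\in I$.

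\emph{Step 1: a double zero for $\eps=0$.} Let $\eps=0$ and $C_0=0$. On $\Gamma$, formula \eqref{eq:FI} gives
\[
W_1=(-2\phi\,\partial_\tau C_1)^{1/2},\qquad \Delta_0=0,\qquad \partial_y\Delta_0=2\phi(\partial_\tau W_1+\mu W_1).
\]
Choose $C_1$ so that $W_1=\exp(-\int_{\tau_0}^\tau\mu)$ on $\Gamma$. Then $\partial_y\Delta_0=0$ on $\Gamma$. Also on $\Gamma$, we have
\[
W_1\partial_yW_1=\phi(\partial_\tau W_2+\mu W_2)-\partial_y\partial_FC_1,
\]
and $\partial_y^2\Delta_0$ equals $2\phi\,\partial_\tau\partial_yW_1$ plus terms in $W_1$ and its first derivatives. Hence $\partial_y^2\Delta_0(p_0)$ equals $2\phi^2W_1^{-1}\partial_\tau^2W_2$ plus terms that involve $W_2$ only through $W_2(p_0)$ and $\partial_\tau W_2(p_0)$. With $C_2=C_2(\tau)$, we can make $W_2$ any positive function on the axis. We choose it so that $\partial_y^2\Delta_0(p_0)>0$.

\emph{Step 2: a double zero to all orders in $\eps$.} Keep $C_0=0$ and $C_2$. Write
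\[
\Delta_0=\eps^2W_1^2|_{y=0}+\ell y+y^2R,
\]
where $\ell$ does not depend on $y$, and $R>0$ near $p_0$. A double zero at $y=\eps\eta$ is obtained if
\begin{equation}\label{eq:double}
W_1^2|_{y=0}=\eta^2(R+\eps\eta\,\partial_yR),\qquad \ell=-2\eps\eta R-\eps^2\eta^2\partial_yR,
\end{equation}
with $R$ and $\partial_yR$ evaluated at $y=\eps\eta$. Near the data of Step 1, the first equation determines $\eta>0$ as a smooth function of $(\tau,z,\mathrm DC_1,\mathrm D^2C_1,\eps)$. The second then takes the form
\[
(\partial_\tau+\mu)(-2\phi\,\partial_\tau C_1)^{1/2}=\eps\,\mathcal R(\tau,z,\mathrm DC_1,\mathrm D^2C_1,\eps)\qquad\text{on }\Gamma,
\]
with smooth $\mathcal R$. It has a formal power series solution in $\eps$ that starts with the function from Step 1, since each further coefficient solves a regular linear ordinary differential equation in $\tau$. By Borel's lemma, some smooth $C_1$ has this Taylor series. For this $C_1$, both $\Delta_0$ and $\partial_y\Delta_0$ are $O(\eps^\infty)$ at $y=\eps\eta$. Let $\eta_0$ be the value of $\eta$ at $p_0$ for $\eps=0$, and put $\vartheta=\eta_0e^{-4\kappa}/20$.

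\emph{Step 3: an exact double zero that leaves the axis.} For $\tau>\tau_0$, add $e^{-1/(\tau-\tau_0)}$ to $C_1$. Put
\[
D=(\eps^2W_1^2+2\partial_F\I W_1)/\phi,\qquad H(\tau,z,\pi,\eps)=\min_y\big(\tfrac12D-y\,\alpha\cdot\pi\big).
\]
The minimum is taken near $y=0$. It is nondegenerate by Step 1, so $H$ is smooth near $(\tau_0,0,0,0)$. By the method of characteristics, we now define $C_0$ locally through
\[
\partial_\tau C_0=H(\tau,z,\partial_zC_0,\eps),\qquad C_0|_{\tau=\tau_0}=0 .
\]
This equation says that $\min_y\Delta_0/\phi=0$. Hence $\Delta_0=(y-y_*)^2R_*$ with smooth $y_*(\tau,z,\eps)$ and $R_*>0$. We set
\[
W_0=\eps W_1+(y-y_*)\sqrt{R_*}.
\]
For $\tau\le\tau_0$, Step 2 gives $H(\tau,z,0,\eps)=O(\eps^\infty)$. There $C_0$ solves a transport equation with smooth coefficients and source $O(\eps^\infty)$, so that
\begin{equation}\label{eq:flat}
C_0=O(\eps^\infty),\qquad y_*=\eps\eta+O(\eps^\infty)\qquad\text{for }\tau\le\tau_0 .
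\end{equation}

We claim that, for $\eps=0$, the function $y_*$ does not vanish identically on any segment $\tau_0\le\tau\le\tau_0+h$ of the axis. Suppose that it does. Since $D=0$ on $\Gamma$, the derivatives $\partial_zH$ and $\partial_\pi H$ vanish along the segment. Differentiating the equation for $C_0$ in $z$ gives $\partial_zC_0=0$ there. Minimality at $y=0$ then yields $\partial_\tau W_1+\mu W_1=0$. So $W_1$ on the segment is the same as in Step 1, although $\partial_\tau C_1$ has been changed. This is a contradiction.

We can therefore fix $\tau_1>\tau_0$ such that, for $\eps=0$, all three $\Delta_j$ are positive at $(\tau_1,0,0)$ and $|W_0|<\vartheta/3$ on the axis up to $\tau_1$.

\emph{Step 4: continuation by zero.} Choose $\tau_1<t_2<t_1<t_0<t_{-1}$ in $I$. On the axis and for $\eps=0$ we have $\Delta_j=-2\phi\,\partial_\tau C_j$. Continue $C_j$ smoothly beyond $\tau_1$ so that this quantity is positive on $[\tau_1,t_j]$, and so that
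\[
C_j=\mathrm{const}+\frac12\int_\tau^2\sigma_j^2
\]
from slightly before $t_j$ onward. Here $\sigma_j(\tau)\ge0$ is smooth and vanishes from slightly before $t_{j-1}$ onward. To do this, one prescribes $C_j$ on the axis and cuts off $C_j(\tau,z,\eps)-C_j(\tau,0,0)$ in $\tau$. For $j=0$ we keep the slope so small that $\sqrt{\Delta_0}<\vartheta/3$ on the axis.

Now take $j=2,1,0$ in turn. For small $\eps$ and near the axis, $\Delta_j>0$ on $[\tau_1,t_j]$. From slightly before $t_j$ onward, $W_{j+1}=0$ and $\Delta_j=\phi\sigma_j^2$. So the square roots in \eqref{eq:disc} continue smoothly, and all $W_j$ vanish for $\tau\ge t_{-1}$.

\emph{Step 5: exact resonance.} Fix a small $h>0$, and put $a=\tau_0-2h$, $a'=\tau_0-h$ and $\rho'=\vartheta\eps$ with $\eps>0$. By \eqref{eq:flat},
\[
\Delta_0\ge c\eps^2,\qquad W_0=\eps W_1-\sqrt{\Delta_0}\qquad\text{for }\tau_0-3h\le\tau\le\tau_0,\ |y|\le\eps\eta_0/4
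\]
and small $z$. Multiply $C_0$ by a function of $\tau$ that is zero for $\tau\le a'$ and one for $\tau\ge\tau_0-h/2$. On the region above, this changes $\eps W_1-\sqrt{\Delta_0}$ by $O(\eps^\infty)$. Add this change to $W_0$, multiplied by a cutoff in $y/\eps$ that is supported in the region and equals one for $|y|\le\eps\eta_0/8$. The new $W_0$ is bounded in $C^\infty$, uniformly in $\eps$, on a fixed neighborhood of the axis.

Normalize the additive constants in $C_j$ so that $e_j=0$ for $\tau\ge t_{-1}$. We have then obtained a chain on the closure of $T(a,2\rho')$. It satisfies (ii), because all $\Delta_j$ are positive for $a\le\tau\le a'$. For such $\tau$ and $y=0$ we have $\Delta_0=\eps^2W_1^2$, which gives (iii). Moreover, $|w_0|\le\eps(\vartheta/3+O(\eps))$ and $w_1,w_2=O(\eps^2)$, which gives the bound in (i). Finally, let $\omega_0$ be $\eps W_0$ times a fixed cutoff that equals one near the axis for $\tau\ge a$. Then $\omega_0\to0$ in $C^\infty$ as $\eps\to0$.
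\end{proof}

\subsection{Pulling back a thin layer}

Let $K\subset\Gamma$ be compact, and let $\mathbf 1_\lambda$ be the indicator function of $\{(\tau,z,0)\in K,\ |y|\le2/\lambda\}$. For $s\ge\frac12$, we denote by $\Sy^s$ the set of families $h^\lambda$ of smooth functions such that
\[
|\partial_{\tau,z}^\gamma\partial_y^nh^\lambda|\le C_{\gamma,n}\big(\lambda^{-1}+\lambda^{n-s}\mathbf 1_\lambda\big)
\qquad\text{for all }\gamma,n\text{ and all large }\lambda .
\]
Such a family tends to zero in $C^n$ for $n<s$, and in $\Cl$ away from $K$. The product and chain rules show the following.
\begin{enumerate}[label=(S\arabic*)]
\item If $h\in\Sy^s$, possibly vector valued, and $\Psi$ is smooth, then $\Psi(x,h)-\Psi(x,0)\in\Sy^s$.
\item $\Sy^s\cdot\Sy^{s+1}\subset\Sy^{s+1}$.
\item The operator $\I$ and multiplication by $y$ map $\Sy^s$ to $\Sy^{s+1}$. By \eqref{eq:FI}, so does $\partial_F\I$.
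\end{enumerate}

The next definition describes a perturbation that has almost no effect for $k$ steps and then produces a narrow valley.

\begin{definition}\label{def:fuse}
Let $w^\lambda$ and $w$ be admissible and vanish on $O'$. The family $w^\lambda$ is a \emph{fuse of length $k$} with limit $w$ if there are a compact set $K\subset\Gamma\cap\{|\tau|<1\}$ and a number $\tau_*\in(-1,\min_K\tau)$ with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item $\Pi^jw^\lambda\to\Pi^jw$ for $j\le k$, and $E(\Pi^jw^\lambda)\to E(\Pi^jw)$ for $j<k$, both locally uniformly and in $\Cl(\R^d\setminus K)$.
\item There are numbers $P_\lambda\ge ce^{2\sqrt\lambda}$ and functions $q_\lambda\ge c$, bounded in $C^2$, such that
\[
E(\Pi^kw^\lambda)(\tau_*,z,y)=P_\lambda\,y^2\,q_\lambda\big(z,e^{\sqrt\lambda}y\big)\qquad\text{for }|z|\le c,\ e^{\sqrt\lambda}|y|\le c/\lambda .
\]
\end{enumerate}
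\end{definition}

\begin{lemma}\label{lem:transplant}
Let $w^\lambda$ be a fuse of length $k$ with limit $w$. Let $R$ be an open set that contains $K$ and $(\tau_*,0,0)$ and is forward invariant for the closed loops of $\Pi^jw^\lambda$ and $\Pi^jw$, $j\le k$. Suppose that $\tilde w^\lambda,\tilde w$ are admissible, vanish on $O'$ and agree with $w^\lambda,w$ on $R$, and that $\tilde w^\lambda\to\tilde w$ in $\Cl(\R^d\setminus K)$. Then $\tilde w^\lambda$ is a fuse of length $k$ with limit $\tilde w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), the iterates and their costs are unchanged on $R$. Outside $R$, property (F1) follows from Lemma~\ref{lem:local} by induction on $j$.
\end{proof}

\begin{proposition}\label{prop:fuse}
Let $k\ge0$ and a box $Q(I,\rho)$ be given. There is a fuse $\omega^\lambda$ of length $k$, supported in a compact subset of the box, whose limit $\omega$ is as small in $C^\infty$ as desired and for which
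\[
\omega^\lambda-\omega\in\Sy^{\lfloor k/3\rfloor+1/2}.
\]
The set $K$ and the point $(\tau_*,0,0)$ lie in the box.
\end{proposition}

\begin{proof}
We use induction on $k$. All initial functions below are admissible by Lemma~\ref{lem:basic}(iv).

\emph{The case $k=0$.} Let $0\le\chi\in C_c^\infty(I)$ have integral one, and let $\tau_*\in I$ lie to the left of its support. Let $\chi_1(z)$ be a cutoff near zero, and let $\theta\in C_c^\infty(-2,2)$ equal one on $[-1,1]$. Put $\omega=0$ and
\[
\omega^\lambda=\sqrt\lambda\,y\,\theta(\lambda y)\,\chi(\tau)\,\chi_1(z)\,\phi .
\]
This family belongs to $\Sy^{1/2}$, with $K$ the support of $\chi\chi_1$ in $\Gamma$. To verify (F2), let $m(\tau)=\exp(-\sqrt\lambda\int_\tau^2\chi)$ and write $y=m\eta$. While $|y|\le1/\lambda$ and $z$ is small, the closed loop reads
\[
\frac{\mathrm d\eta}{\mathrm d\tau}=\eta\,\mu(\tau,z,m\eta),\qquad \frac{\mathrm dz}{\mathrm d\tau}=m\eta\,\alpha(\tau,z,m\eta).
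\]
Since $0<m\le1$, the solution depends smoothly on its initial values $z(\tau_*)$ and $Y=\eta(\tau_*)=e^{\sqrt\lambda}y(\tau_*)$, with bounds independent of $\lambda$. If $|z(\tau_*)|\le c$ and $|Y|\le c/\lambda$, the description remains valid until the trajectory enters $O'$. The cost is
\[
\frac12\int_{\tau_*}^2\phi\,(m')^2\eta^2\dd\tau
=Y^2\int_{\tau_*}^2(m')^2\,\frac\phi2\exp\Big(2\int_{\tau_*}^\tau\mu\Big)\dd\tau .
\]
This is (F2) with $P_\lambda=e^{2\sqrt\lambda}\int(m')^2$. The last integral is bounded below because $\int m'=1-e^{-\sqrt\lambda}$.

\emph{The inductive step.} Let $N=3$ if $k\ge3$, and $N=1$ otherwise. Take a small $\omega_0$ and its chain $(w_j,e_j)$ from Lemma~\ref{lem:block}. Next take a fuse $\delta_N^\lambda$ of length $k-N$ in $Q((a,a'),\rho')$. Its limit $\delta_N$ can be made as small as we wish, and $\delta_N^\lambda-\delta_N\in\Sy^s$ with $s=\lfloor(k-N)/3\rfloor+\frac12$.

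For $a\le\tau\le a'$ and $j=N-1,\dots,0$, define on $T(a,2\rho')$
\begin{equation}\label{eq:pull}
\delta_j=\delta_{j+1}+(w_j-w_{j+1})\left(\sqrt{1+\frac{2w_{j+1}\delta_{j+1}+\delta_{j+1}^2+2\partial_F\I\delta_{j+1}}{(w_j-w_{j+1})^2}}-1\right).
\end{equation}
Define $\delta_j^\lambda$ from $\delta^\lambda_{j+1}$ in the same way. By Lemma~\ref{lem:block}(ii), the $\delta_j$ are well defined and tend to zero in $C^\infty$ together with $\delta_N$. By (S1) and (S3), the $\delta_j^\lambda$ are well defined for large $\lambda$, and
\[
h_j:=\delta_j^\lambda-\delta_j\in\Sy^s .
\]
Formula \eqref{eq:pull} does not enlarge supports in $\tau$, so we may extend these functions by zero. By construction,
\[
\tilde w_j=w_j+\delta_j,\qquad \tilde e_j=e_j-\I\delta_{j+1}
\]
is a chain, and so is its analogue $(\tilde w_j^\lambda,\tilde e_j^\lambda)$.

Suppose that $N=3$. At points of $\Gamma$ with $a\le\tau\le a'$ we have $w_0=0$ and $\partial_F\I\delta_1=0$. Hence \eqref{eq:pull} gives $\tilde w_0=0$ at these points, so $\tilde w_0$ is $y$ times a smooth function for $a\le\tau\le a'$. Subtracting the equations $\partial_F\tilde e_0-\tilde w_0\tilde w_1+\frac12\tilde w_0^2=0$ for the two chains, we find
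\[
h_0=\frac{\partial_F\I h_1+\tilde w_0h_1}{\tilde w_0-\tilde w_1+\frac12h_0-h_1}.
\]
The numerator is in $\Sy^{s+1}$ by (S3). Thus $h_0\in\Sy^{s+1}$ by (S1) and (S2).

For either value of $N$, put $T=T(a,\rho')$. Let $\zeta$ be a cutoff which, for $a\le\tau\le a'$, equals one on $T$ and vanishes near the lateral boundary of $T(a,2\rho')$. Set
\[
\omega^\lambda=\omega_0+\zeta\delta_0^\lambda,\qquad \omega=\omega_0+\zeta\delta_0 .
\]
These functions have the required supports and sizes. Since $|\tilde w_j|,|\tilde w_j^\lambda|\le\rho'$, identity \eqref{eq:exact} applies to both chains. Together with Lemma~\ref{lem:local}, it gives (F1) for the first $N$ steps. It also gives $\Pi^N\omega^\lambda=\delta_N^\lambda$ and $\Pi^N\omega=\delta_N$ on $T$.

By Lemma~\ref{lem:basic}(ii) and (F1), the first $k-N$ iterates of $\delta_N$ and $\delta_N^\lambda$ are bounded by $\rho'$ on $T$ if $\delta_N$ is small and $\lambda$ is large. Hence $T$ is forward invariant for them. Lemma~\ref{lem:transplant} shows that $\Pi^N\omega^\lambda$ is a fuse of length $k-N$, which completes the proof.
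\end{proof}

\section{Frozen trajectories and failure of convergence}\label{sec:main}

In this section we assume that $d\ge2$ and $b(0)\ne0$. Since $\mathrm DF(0)$ is invertible, the solutions $x$ of $F(x)=s\,b(x)$, $s\in\R$, form a curve near the origin. Thus $F$ and $b$ are linearly independent on a dense open subset of some neighborhood of the origin. Charts as in Section~\ref{sec:chart} exist at all these points.

\begin{definition}
An \emph{arc} of an admissible $w$ is a nonconstant trajectory $x\colon[0,t_f]\to\R^d$ of $G=F+wb$. It is \emph{transversal} if the adjoint equation $\dot\nu=-\mathrm DG(x)^\top\nu$ has a solution with $\nu^\top G=0$ and $\nu^\top b\ne0$ on $[0,t_f]$. The \emph{distance} between $x$ and an arc $\tilde x$ of $\tilde w$ is
\[
\max_{0\le t\le t_f}\big(|x(t)-\tilde x(t)|+|w(x(t))-\tilde w(\tilde x(t))|\big).
\]
\end{definition}

The quantity $\nu^\top G$ is constant along an arc. Hence every sufficiently short arc that starts where $F$ and $b$ are independent is transversal. We now show that a fuse of length $k$ passes such an arc from step $k$ to step $k+1$.

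\begin{lemma}\label{lem:step}
Let $w$ be admissible and vanish near the origin, let $x$ be a transversal arc of $\Pi^kw$, and let $\eps>0$. There are a sublevel set $O\subset B_\eps$ on which $w=0$, and $\hat\omega\in C_c^\infty(O\setminus\{0\})$ with $|\hat\omega\,\partial_bv|\le g/2$, such that
\begin{enumerate}[label=(\roman*)]
\item $\|\hat\omega\|_{C^{\lfloor k/3\rfloor}}\le\eps$, and $|\Pi^j(w+\hat\omega)-\Pi^jw|\le\eps$ on $B_{1/\eps}$ for all $j\le k$;
\item $\Pi^{k+1}(w+\hat\omega)$ has a transversal arc at distance at most $\eps$ from $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: placing the fuse.} Choose a small $O$ disjoint from the arc, and continue the arc and its adjoint solution $\nu$ forward into $O$. Transversality on $[0,t_f]$ persists under small changes of the arc and of $\nu$ subject to $\nu^\top G=0$. After two such changes, we may assume that the continuation passes through a point $p\in O$ at which $F$ and $b$ are independent and $\nu^\top b\ne0$. Take the corresponding chart inside $O\setminus\{0\}$. The continued arc runs along its axis, where $\nu$ is a nonzero multiple of $\nabla y$.

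Let $\omega^\lambda$ be a fuse of length $k$ from Proposition~\ref{prop:fuse}, with limit $\omega$. If $\omega$ is small and $\lambda$ is large, then $O$ is forward invariant for the first $k$ iterates. By Lemma~\ref{lem:transplant}, $w^\lambda=w+\omega^\lambda$ is a fuse with limit $w+\omega$. We take $\hat\omega=\omega^\lambda$, choosing first $\omega$ small and then $\lambda$ large. Assertion (i) follows from Proposition~\ref{prop:fuse}, Lemma~\ref{lem:basic}(ii) and (F1).

\emph{Step 2: transporting the valley.} Put $G^\lambda=F+(\Pi^kw^\lambda)b$. Transport a small piece of the section $\{\tau=\tau_*\}$ backward with the flow of $G^\lambda$. These backward trajectories stay away from $K$. We obtain new coordinates $(t,z,y)$ in which $G^\lambda=\partial_t$ and $(z,y)$ labels the point of arrival on the section. By (F1), these coordinates converge in $C^\infty$ as $\lambda\to\infty$, on a neighborhood of $\{0\le t\le t_f,\ z=0,\ y=0\}$ that does not depend on $\lambda$. Here the origin of $t$ is chosen as for the continued arc. By Lemma~\ref{lem:basic}(ii), the arc $t\mapsto(t,0,0)$ and the direction of its adjoint solution $\nabla y$ are as close to $x$ and $\nu$ as we wish, uniformly in $\tau_*$, once $\omega$ is small. We fix $\omega$ so that the distance to the original arc is below $\eps/2$ and $\beta=\partial_by$ is bounded away from zero along the arc. From now on we use the new coordinates and write $P=P_\lambda$.

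Splitting the cost at the section gives
\[
E(\Pi^kw^\lambda)=h^\lambda(t,z,y)+\psi(z,y),\qquad \psi=Py^2q_\lambda\big(z,e^{\sqrt\lambda}y\big),
\]
where $h^\lambda$ is bounded in $C^\infty$. The next closed loop is $\partial_t+\sigma b$, where
\[
\sigma=\Pi^{k+1}w^\lambda-\Pi^kw^\lambda=\sigma_0-\partial_b\psi
\]
and $\sigma_0$ is bounded in $C^1$.

For fixed $L$, consider the slab $|y|\le L/P$. There $\lambda e^{\sqrt\lambda}y\to0$, so (F2) applies and yields
\[
\partial_y\psi=Py\,(2q_\lambda+o(1)),\quad \partial_y^2\psi=P(2q_\lambda+o(1)),\quad \partial_y\partial_z\psi=O(1),\quad \partial_z\psi,\ \partial_z^2\psi=o(1).
\]
Consequently, in the slab,
\begin{equation}\label{eq:stiff}
|\partial_t\sigma|+|\partial_z\sigma|\le C,\qquad \beta\,\partial_y\sigma\le-cP,\qquad \partial_b\sigma\le-cP .
\end{equation}
On the faces $y=\pm L/P$ we have $\sigma=\sigma_0\mp2L\beta q_\lambda+o(1)$. Fix $L$ so large that these values have opposite signs and modulus at least one.

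\emph{Step 3: the new arc.} Start at a point of the slab with $t=0$, $z=0$ and $\sigma=0$. Along the new closed loop,
\[
\dot\sigma=\partial_t\sigma+\sigma\,\partial_b\sigma .
\]
By \eqref{eq:stiff}, $|\sigma|\le C/P$ while the trajectory is in the slab. It can therefore never reach the faces, and it stays within $O(1/P)$ of $(t,0,0)$ on $[0,t_f]$. This proves the bound on the distance.

It remains to prove transversality. Start an adjoint solution $\tilde\nu$ at $\nabla y$. It annihilates the new vector field, because $\sigma=0$ initially. It solves
\[
\dot{\tilde\nu}=-(\tilde\nu^\top b)\nabla\sigma-\sigma\,\mathrm Db^\top\tilde\nu .
\]
Split $\tilde\nu=\nu_y(\pi,1)$ and $b=(\bar b,\beta)$ into their $(t,z)$ and $y$ components. While $\pi$ is small,
\[
\dot\pi=(\beta+\pi\cdot\bar b)\big(\pi\,\partial_y\sigma-\nabla_{t,z}\sigma\big)+O(|\sigma|),\qquad\pi(0)=0 .
\]
Now \eqref{eq:stiff} gives $\pi=O(1/P)$. Hence $\tilde\nu^\top b=\nu_y(\beta+\pi\cdot\bar b)\ne0$ on $[0,t_f]$.
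\end{proof}

\begin{theorem}\label{thm:freeze}
Let $w$ be admissible and vanish near the origin. Let $k_0\ge0$, let $x$ be a transversal arc of $\Pi^{k_0}w$, and let $\eps>0$. Then there is an admissible $\hat w$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\hat w-w$ is supported in $B_\eps$, vanishes to infinite order at the origin, and has norm at most $\eps$ in $C^{\lfloor k_0/3\rfloor}$.
\item For every $k\ge k_0$, the iterate $\Pi^k\hat w$ has an arc at distance at most $\eps$ from $x$.
\item There is $\xi$ with $|\xi-x(0)|\le\eps$ such that, for all $k\ge0$,
\[
E(\Pi^k\hat w)(\xi)\ge\frac12\int_0^{t_f}\max\big\{|\Pi^{k_0}w(x(t))|-\eps,\,0\big\}^2\dd t .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $w^{(k_0)}=w$ and $x^{(k_0)}=x$. Given a transversal arc $x^{(k)}$ of $\Pi^kw^{(k)}$, apply Lemma~\ref{lem:step} with a tolerance $\eps_k\le2^{-k-2}\eps$. This yields $w^{(k+1)}=w^{(k)}+\hat\omega_k$, which again vanishes near the origin, and a transversal arc $x^{(k+1)}$ of $\Pi^{k+1}w^{(k+1)}$. Write $\xi_j=x^{(j)}(0)$. By Lemma~\ref{lem:step}(i) and Gronwall's inequality, we can take $\eps_k$ so small that the arcs of $\Pi^jw^{(k)}$ and $\Pi^jw^{(k+1)}$ starting at $\xi_j$ have distance at most $2^{-k-2}\eps$, for all $k_0\le j\le k$.

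Since $\lfloor k/3\rfloor\to\infty$, the series $\hat w=w+\sum_k\hat\omega_k$ converges in $C^\infty$, and (i) holds. The $\hat\omega_k$ have disjoint supports in the first sublevel set used, so $\hat w$ is admissible by Lemma~\ref{lem:basic}(iv). For fixed $j$, Lemma~\ref{lem:basic}(ii) gives $\Pi^jw^{(k)}\to\Pi^j\hat w$. Summing the distances, we see that the arc of $\Pi^j\hat w$ from $\xi_j$ satisfies (ii).

The points $\xi_j$ converge to some $\xi$. For $j\ge\max\{k,k_0\}$ we have $E(\Pi^k\hat w)(\xi_j)\ge E(\Pi^j\hat w)(\xi_j)$, and the latter is at least the bound in (iii). Letting $j\to\infty$ finishes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold with $d\ge2$ and $b(0)\ne0$, and let $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item For every $n$ there are an admissible feedback $u_0$ with $\|u_0-u^*\|_{C^n}\le\eps$ and a point $\xi$ such that the iterates \eqref{eq:pi} satisfy
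\[
\lim_{k\to\infty}v_k(\xi)>v(\xi).
\]
\item For every $M$ there are an admissible feedback $u_0$ and a point $\xi$ such that
\[
\lim_{k\to\infty}v_k(\xi)\ge v(\xi)+M .
\]
\end{enumerate}
In both cases $\xi\in B_\eps$, $u_0=u^*$ outside $B_\eps$, and all $u_k$ are admissible. If $d=2$, then in both cases $\lim_kv_k-v$ is bounded below by a positive constant on a nonempty open set.
\end{theorem}

\begin{proof}
Fix a chart \eqref{eq:chart} in $B_{\eps/2}$.

(i) Let $k_0=3n$. Proposition~\ref{prop:fuse} provides a member $w$ of a fuse of length $k_0$ with $\|w\|_{C^n}\le\eps/2$. By (F1) and \eqref{eq:trap}, we may assume that the trajectories of $\Pi^{k_0}w$ starting near $(\tau_*,0,0)$ stay in the chart until they reach $O'$. By (F2), some of them have positive cost. Hence $\Pi^{k_0}w\ne0$ at some point of the chart. Apply Theorem~\ref{thm:freeze}, with a small tolerance, to a short arc from this point.

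(ii) Let $\chi\in C_c^\infty(Q((-1,1),\rho_0))$ equal one near the center. For constants $A$ and $\lambda$, put
\[
w=A\phi\chi\cos(\lambda\tau),\qquad \Xi(\tau,z,y)=\big(\tau,z,\,y-\tfrac A\lambda\chi\sin(\lambda\tau)\big).
\]
For fixed $A$, differentiation gives $\partial_{F+wb}(v\circ\Xi)=\partial_Fv+O(1/\lambda)$, with the error supported in the support of $\chi$. So $w$ is admissible for large $\lambda$. Where $\chi=1$, the closed loop is
\[
\frac{\mathrm dz}{\mathrm d\tau}=y\alpha,\qquad\frac{\mathrm dy}{\mathrm d\tau}=y\mu+A\cos(\lambda\tau).
\]
The trajectory from the center stays within $O(1/\lambda)$ of the axis, and the coefficients of its variational equation are bounded independently of $A$ and $\lambda$. Let $\varphi$ be the local first integral that equals $y$ on $\{\tau=0\}$. Then $\partial_b\varphi>0$ along this trajectory for $0\le\tau\le h$, with $h$ independent of $A$ and $\lambda$. The resulting arc is transversal, with $\nu=\nabla\varphi$, and $\int w^2\dd t\ge cA^2$ along it with $c$ independent of $A$. Choose first $A$ and then $\lambda$ large, and apply Theorem~\ref{thm:freeze} with $k_0=0$.

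Finally, let $d=2$. In either case, the arc $x$ contains a piece $x([t_1,t_3])$ on which $\Pi^{k_0}w\ne0$ and on which $F$ and $b$ are independent. The flow of $F$ crosses this piece transversally. Fix $t_2\in(t_1,t_3)$ and a point $\xi_0$ whose optimal trajectory passes through $x(t_2)$ after a short time. Write $\hat w=u_0-u^*$.

Let $\xi'$ be close to $\xi_0$, and let $k\ge k_0$. If $E(\Pi^k\hat w)(\xi')$ is below a small threshold, then Gronwall's inequality shows that the trajectory of $\Pi^k\hat w$ from $\xi'$ is uniformly close to the optimal one on $[0,1]$. For a small tolerance in Theorem~\ref{thm:freeze}, it must then meet the arc from part (ii) of that theorem near $x(t_2)$, since a transversal crossing of planar curves persists under uniformly small perturbations. By uniqueness it follows that arc up to the parameter $t_3$, and so it incurs a fixed positive cost. Thus $E(\Pi^k\hat w)(\xi')\ge c$ in all cases.
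\end{proof}

The perturbation can be moved from the initial feedback into the problem data.

\begin{corollary}\label{cor:lqr}
Consider a linear quadratic problem that satisfies Assumption~\ref{ass}, with $d\ge2$ and constant $b\ne0$, and let $u_{\mathrm{LQ}}$ be its optimal feedback. There are $\tilde f,\tilde g$, arbitrarily close to $f,g$ in $\Cl$ and with the same Taylor series at the origin, such that Assumption~\ref{ass} holds for $(\tilde f,b,\tilde g)$, but policy iteration started from $u_{\mathrm{LQ}}$ does not converge to the value function.
\end{corollary}

\begin{proof}
Let $w=u_0-u_{\mathrm{LQ}}$ be given by Theorem~\ref{thm:main}(i). Integrating along $b$ from the hyperplane $b^\perp$, we obtain $h$ with $\partial_bh=w$. Both $w$ and $h$ are small in $C^n(\R^d)$ and vanish to infinite order at the origin. Put
\[
\tilde v=v+h,\qquad\tilde f=f+wb,\qquad \tilde g=g-\partial_Fh+u_{\mathrm{LQ}}w-\tfrac12w^2 .
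\]
Then $-\partial_b\tilde v=u_{\mathrm{LQ}}-w$, the corresponding closed loop is again $F$, and $\partial_F\tilde v=-\tilde g-\frac12(u_{\mathrm{LQ}}-w)^2$. This is the HJB equation of the new problem. For $n\ge2$, the changes in $v$ and $g$ are at most $C\eps|x|^2$, so Assumption~\ref{ass} holds. The maps $E$ and $\Pi$ depend only on $F$ and $b$, and the deviation of $u_{\mathrm{LQ}}$ from the new optimal feedback is $w$.
\end{proof}

\begin{remark}
The condition $d\ge2$ is sharp. For $d=1$, put $w_k=\Pi^kw$ and $G_k=F+w_kb$. Away from the origin, \eqref{eq:lyap} gives $E(w_k)'=-w_k^2/(2G_k)$. Hence
\[
G_{k+1}=\tfrac12(G_k+F^2/G_k),\qquad w_{k+1}=\tfrac12(1-F/G_k)\,w_k .
\]
Since $F$ and $G_k$ have the same sign, $0<F/G_k\le1$ for $k\ge1$. Thus $|w_{k+1}|\le|w_k|/2$ and $v_k\to v$ locally uniformly.
\end{remark}

\begin{remark}
In a direct product of control problems, a product feedback stays a product under policy iteration. The planar case of Theorem~\ref{thm:main} therefore yields failure on open sets for suitable linear quadratic problems in every dimension $d\ge2$, and also for problems with several inputs.
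\end{remark}

\section{Two convergent regimes}\label{sec:pos}

The construction above needs both nonanalytic functions and arbitrarily fine scales. We now show that excluding either one restores local convergence. Fix $\Omega=\{v\le r_0\}$, which is compact and has a smooth boundary. As in \cite{BreH23}, we measure Lyapunov functions in a weighted supremum norm, namely
\[
\|h\|=\sup_{x\in\Omega\setminus\{0\}}\frac{|h(x)|}{|x|^2}.
\]
If $|w|\le\delta|x|$ on $\Omega$ with $\delta$ small, then $\partial_{F+wb}v\le-c|x|^2$ there. So $\Omega$ is forward invariant, the closed loop is exponentially stable on $\Omega$, and
\begin{equation}\label{eq:square}
\|E(w)\|\le C\delta^2 .
\end{equation}
Both proofs below balance this quadratic gain against the derivative lost in the update, following the idea of Moser \cite{Mos61}.

\begin{theorem}\label{thm:analytic}
Let $f,b,v$ be real analytic, and let $U$ be a complex neighborhood of $\Omega$. There is $\eps>0$ with the following property. If $u_0$ is admissible and $u_0-u^*$ extends holomorphically to $U$ with modulus at most $\eps$, then $\|v_k-v\|\le C\,2^{-2^k}$ for all $k$.
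\end{theorem}

\begin{proof}
Choose $\eta>0$ with $\{v\le r_0+2\eta\}\subset U$. On a complex neighborhood $U'\subset U$ of this set, the flow $\Phi^t$ of $F$ and its derivatives decay exponentially. Put
\[
L(x)=v(\operatorname{Re}x)+\Lambda\int_0^\infty|\operatorname{Im}\Phi^t(x)|^2\dd t .
\]
The integral is at least $c|\operatorname{Im}x|^2$, and $\operatorname{Re}F(x)=F(\operatorname{Re}x)+O(|\operatorname{Im}x|^2)$. Hence, for large $\Lambda$, the sets $U_r=\{L\le r\}$ with $r_0\le r\le r_0+\eta$ are compact in $U'$ and contain $\Omega$. On these sets $L$ is comparable to $|x|^2$, $|\nabla L|\le C|x|$, and the derivative of $L$ along $F$ is at most $-c|x|^2$.

Let $w$ be holomorphic, and write $[w]_r=\sup_{U_r}|w|/|x|$. If $[w]_r$ is small, the last bound also holds along $F+wb$. Then $E(w)$ is holomorphic in the interior of $U_r$ and bounded by $C[w]_r^2|x|^2$. Cauchy's estimate on balls of radius $ch|x|$ gives
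\[
[\Pi w]_{r-h}\le Ch^{-1}[w]_r^2 .
\]
The numbers $\eps_k=[u_k-u^*]_{r_0+2^{-k}\eta}$ therefore satisfy $\eps_{k+1}\le C_12^k\eps_k^2$, and $\delta_k=C_12^{k+1}\eps_k$ satisfies $\delta_{k+1}\le\delta_k^2$. For small $\eps$, the claim follows from \eqref{eq:square}.
\end{proof}

Let $\mathcal P_n$ be the space of polynomials of degree at most $n$ without constant and linear terms.

\begin{theorem}\label{thm:trunc}
Let $n_0$ be sufficiently large, and put $n_k=2^kn_0$. Replace the update in \eqref{eq:pi} by $u_{k+1}=-\partial_bp_k$ on $\Omega$, where $p_k\in\mathcal P_{n_k}$ is any polynomial with
\[
\|v_k-p_k\|\le2\inf_{p\in\mathcal P_{n_k}}\|v_k-p\| .
\]
If $\|v_0-v\|\le n_0^{-9}$, then every $u_{k+1}$ leaves $\Omega$ invariant and is exponentially stabilizing on $\Omega$, and $\|v_k-v\|=O(n_k^{-s})$ for every $s$.
\end{theorem}

\begin{proof}
By Jackson's theorem, there are $\pi_n\in\mathcal P_n$ such that $a_n=\|v-\pi_n\|_{C^2}$, taken on a ball containing $\Omega$, is $O(n^{-s})$ for every $s$. Since $\Omega$ satisfies a uniform interior ball condition, Markov's inequality $\sup_\Omega|\nabla p|\le Cn^2\sup_\Omega|p|$ holds for polynomials of degree $n$. Applying it twice gives $|\nabla p(x)|\le Cn^4\|p\|\,|x|$ on $\Omega$ for $p\in\mathcal P_n$.

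Let $\eps_k=\|v_k-v\|$. Then $\|p_k-\pi_{n_k}\|\le3\|v_k-\pi_{n_k}\|\le C(\eps_k+a_{n_k})$, and hence
\[
|u_{k+1}-u^*|\le Cn_k^4(\eps_k+a_{n_k})\,|x|\qquad\text{on }\Omega .
\]
If $\eps_k\le n_k^{-9}$ and $n_0$ is large, then \eqref{eq:square} applies and yields
\[
\eps_{k+1}\le Cn_k^8(\eps_k+a_{n_k})^2\le\frac{2C}{n_k}(\eps_k+a_{n_k})\le n_{k+1}^{-9}.
\]
By induction, these inequalities hold for all $k$. The second one shows that $n_k^s\eps_k$ is bounded for each $s$.
\end{proof}

\begin{remark}
By \eqref{eq:square}, the feedbacks of Theorem~\ref{thm:main}(i), with $n\ge1$ and $\eps$ small, satisfy the hypothesis of Theorem~\ref{thm:trunc}. From one and the same initial feedback, the exact iteration thus fails while the truncated iteration converges.
\end{remark}

\section{Conclusion and outlook}\label{sec:end}

Exact policy iteration need not converge to the value function, even locally in $C^\infty$, and this applies to every smooth nondegenerate problem with $d\ge2$ and a scalar control acting at the equilibrium. Hence the additional hypotheses in existing convergence theorems cannot simply be dropped. An analysis of Galerkin, tensor or Koopman-based solvers has to assume more about the initial feedback, or has to use the smoothing effect of the discretization.

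Several questions remain. Our initial feedbacks are specially constructed, and the gap in Theorem~\ref{thm:main}(i) is small. We do not know whether failure can persist on an open set of initial feedbacks, or whether it can occur for an analytic feedback far from the optimum. For general problems with $d\ge3$, we have not shown that the limit is wrong on a set of positive measure. Finally, it would be of interest to replace the polynomials in Theorem~\ref{thm:trunc} by the low-rank sums of squares of \cite{BreH23}.

\end{document}
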